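\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,mathtools,microtype}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathrm{KK}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rs}{\mathrm{s}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
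\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\bv}{\mathbf{v}}

\title[A direct proof of stable uniqueness for $\KK^{\cC}$]{A direct proof of stable uniqueness in tensor category equivariant KK-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the stable uniqueness theorem of Gir\'on Pacheco, Kitamura and Neagu for KK-theory equivariant under a unitary tensor category. The path of unitaries is written down directly from a homotopy, as a product of two rotation matrices. Kasparov's technical theorem is not used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Much of the role of Kasparov's $\KK$-theory (\cite{Ka81}) in the classification of C$^*$-algebras rests on theorems that turn an equality of $\KK$-classes into unitaries. The basic one is the stable uniqueness theorem of Dadarlat--Eilers (\cite{DE}) and Lin (\cite{Lin}). In Cuntz's picture (\cite{Cu}), a class in $\KK(A,B)$ is given by two $^*$-homomorphisms $A\to\cM(B\otimes\bK)$ that agree modulo $B\otimes\bK$. The theorem says that the class vanishes exactly when, after a common summand is added, unitaries in the unitisation of $B\otimes\bK$ conjugate one map asymptotically to the other.

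Gabe and Szab\'o proved a version for group actions (\cite{GS}) on the way to their dynamical Kirchberg--Phillips theorem (\cite{GSKP}). For actions of a unitary tensor category $\cC$, the groups $\KK^\cC$ were defined by Arano, Kitamura and Kubota (\cite{AKK}), and stable uniqueness is due to Gir\'on Pacheco, Kitamura and Neagu (\cite{GKN}). This paper gives a new proof of their result, whose central assertion is the following.

\begin{thmintro}[{\cite{GKN}}; see Theorem \ref{thm:main}]\label{thm:A}
Suppose that $\cC$ has countably many simple objects up to isomorphism, and acts on a separable C$^*$-algebra $A$ and a $\sigma$-unital C$^*$-algebra $B$. A $\cC$-Cuntz pair $(\phi,\psi)$ has zero class in $\KK^\cC(A,B)$ if and only if there are a $\cC$-cocycle representation $\theta$ and a norm-continuous path $(u_t)_{t\geq0}$ of unitaries in $1+B\otimes\bK$, starting at $1$, such that $\mathrm{Ad}(u_t)\circ(\phi\oplus\theta)\to\psi\oplus\theta$ pointwise in norm.
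\end{thmintro}

The proof in \cite{GKN} follows the plan of \cite{GS}. After setting up a Cuntz--Thomsen picture, it turns a homotopy into a stable operator homotopy. This takes an operator homotopy between the two evaluations of $C[0,1]$ and an equivariant form of Kasparov's technical theorem. A further approximation argument then moves the unitaries from the multiplier algebra into the unitisation.

We replace both stages by one formula. Given a homotopy $(\Phi_s,\Psi_s)$ of Cuntz pairs, let $\theta$ be the sum of all $\Phi_s$ and $\Psi_s$ with $s\in(0,1)$ rational. Let $e_t$ be a quasicentral approximate unit, let $c_t=(1-e_t^2)^{1/2}$, and let $T_t$ move the index $s$ one step along a fine partition of $[0,1]$. Then
\[
u_t=\left(1\oplus\begin{pmatrix}c_t&-e_t\\ e_t&c_t\end{pmatrix}\oplus1\right)^{\!*}
\begin{pmatrix}c_t&-e_tT_t^*\\ e_tT_t&c_t\end{pmatrix}
\]
conjugates $\Phi_0\oplus\theta\oplus\Psi_1$ asymptotically to $\Psi_0\oplus\theta\oplus\Phi_1$. The reason is that multiplication by $c_t$ makes $\Phi_s-\Psi_s$ small, while multiplication by $e_t$ makes the homotopy norm-continuous. The two rotations differ in finitely many matrix entries, all compact, so $u_t$ lies in the unitisation from the outset. This is carried out in Section \ref{sec:core}.

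The full statement, \cite[Theorem 6.2]{GKN}, also involves stable operator homotopy and absorbing representations, and we prove all of it. Stable operator homotopy is deduced from Theorem \ref{thm:A} by an Eilenberg swindle. Absorbing representations are constructed directly, with no theory of weak containment. Since a cocycle representation can be encoded in a single operator (Lemma \ref{lem:single}), no computation with duals in $\cC$ is needed. As a by-product, Corollary \ref{cor:unstable} gives the $\cC$-equivariant form of Szab\'o's recent uniqueness theorem (\cite[Theorem A]{Sz}).

Several of the ideas have earlier sources. Summing a homotopy over a fine partition and comparing neighbouring summands is a device from work of Voiculescu (\cite{Voi}) and Dadarlat (\cite{Dad}). A rotation of the above shape, with entries supplied by the technical theorem, occurs in \cite[Lemma 2.8]{GS} and \cite[Section 3]{GKN}. Swindles along a slowly varying path are familiar from localisation algebras (see \cite{DWW}). Section \ref{sec:abs} combines the dense sequence construction of \cite{Th,GS,GKN} with Arveson's proof of Voiculescu's theorem (\cite{Ar}) and the paths of isometries of \cite[Section 2]{DE}. The introduction of \cite{Sz} also reports a recent treatment of the non-equivariant stable uniqueness theorem by Cuntz. We have not been able to consult it, and make no comparison with it.

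\section{Preliminaries}

Throughout, $\cC$ is a unitary tensor category with simple unit and a countable set $\Irr(\cC)$ of representatives of its simple objects. We fix $\cC$-C$^*$-algebras $(A,\alpha,\fu)$ and $(B,\beta,\fv)$, with $A$ separable and $B$ $\sigma$-unital. Thus $(\alpha,\fu)$ is a C$^*$-tensor functor from $\cC$ to the non-degenerate $A$-$A$-correspondences, and likewise for $B$.

\subsection{Hilbert modules}
We put $H=\ell^2(\bN,B)$. Kasparov's stabilisation theorem (\cite{Ka80}) says that $E\oplus H\cong H$ for each countably generated Hilbert $B$-module $E$. For adjointable operators, $x\equiv y$ means that $x-y$ is compact, and $x_t\approx y_t$ means that $\|x_t-y_t\|\to0$ as $t\to\infty$. Paths of operators are norm-continuous and, unless stated otherwise, indexed by $[0,\infty)$.

We use two standard properties of actions (\cite{KWP}, \cite[Lemma 2.26]{AKK}). First, $\alpha(X)$ is separable, and so is $\beta(X)$ if $B$ is. Second, $B$ acts on $\beta(X)$ by compact operators. Hence $k\otimes1_{\beta(X)}$ is compact whenever $k$ is (\cite[Proposition 4.7]{La}).

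\subsection{Cocycle representations}

\begin{defn}[{\cite[Definition 2.12]{AKK}}]
A \emph{representation} $\phi$ consists of a countably generated Hilbert $B$-module $E=E_\phi$, a $^*$-homomorphism $a\mapsto\phi(a)$ from $A$ to $\cL(E)$, and isometric bimodule maps $\bv_X\colon\alpha(X)\otimes_AE\to E\otimes_B\beta(X)$, natural in $X\in\cC$, such that
\[
\bv_{X\otimes Y}(\fu_{X,Y}\otimes1)=(1\otimes\fv_{X,Y})(\bv_X\otimes1)(1\otimes\bv_Y).
\]
For $\xi\in\alpha(X)$ and $\eta\in E$ we write $\phi_X(\xi)\eta=\bv_X(\xi\otimes\eta)$.
\end{defn}

The operator $\phi_X(\xi)\colon E\to E\otimes\beta(X)$ has norm at most $\|\xi\|$ and is adjointable (\cite[Lemma 2.31]{AKK}), and $\phi_{1_\cC}(a)=\phi(a)$. Representations can be conjugated by unitaries and admit countable direct sums. We write $\phi^\infty=\bigoplus_\bN\phi$, and $0$ for the zero representation on any module.

\begin{rmk}
Let $B^\rs=B\otimes\bK$ carry the action $\beta^\rs=\beta\otimes\id_\bK$. Tensoring with the $B^\rs$-$B$ equivalence bimodule $H$ identifies $\cM(B^\rs)$ with $\cL(H)$ and $\cL(B^\rs,\beta^\rs(X))$ with $\cL(H,H\otimes\beta(X))$, and it matches up the compact operators. The \emph{$\cC$-cocycle representations} from $A$ to $B^\rs$ of \cite{GKN} are thereby the representations on $H$, and their Cuntz sum is the direct sum, carried back to $H$ by a unitary. All properties of pairs considered below are unchanged if both members are conjugated by the same unitary. We may therefore use direct sums, and treat a representation on a module isomorphic to $H$ as one on $H$.
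\end{rmk}

Fix $X_j\in\Irr(\cC)$ and $\xi_j\in\alpha(X_j)$ with $\|\xi_j\|\leq2^{-j}$, for $j\geq1$, such that $\{\xi_j:X_j=X\}$ has dense span in $\alpha(X)$ for every $X\in\Irr(\cC)$. Put $M=\bigoplus_j\beta(X_j)$. A representation $\phi$ gives a contraction, the norm-convergent column
\[
\widehat\phi=\bigl(\phi_{X_j}(\xi_j)\bigr)_{j\geq1}\in\cL(E_\phi,E_\phi\otimes M).
\]
An operator $T$ written to the left of $\phi_X(\xi)$ or $\widehat\phi$ always stands for $T\otimes1$.

\begin{lemma}\label{lem:single}
Let $\phi$ and $\psi$ be representations.
\begin{enumerate}[label=\textit{(\roman*)},leftmargin=*]
\item For $T\in\cL(E_\phi,E_\psi)$, the operator $T\widehat\phi-\widehat\psi T$ is compact (resp.\ zero) if and only if $T\phi_X(\xi)-\psi_X(\xi)T$ is so for all $X\in\cC$ and $\xi\in\alpha(X)$.
\item For a bounded family $(T_t)$ in $\cL(E_\phi,E_\psi)$, we have $T_t\widehat\phi\approx\widehat\psi T_t$ if and only if $T_t\phi_X(\xi)\approx\psi_X(\xi)T_t$ for all $X\in\cC$ and $\xi\in\alpha(X)$.
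\item\label{it:cpt} Let $T\in\cL(E_\phi)$. If $T\phi(a)$ and $\phi(a)T$ are compact for all $a\in A$, in particular if $T$ is compact, then $T\widehat\phi$ and $\widehat\phi T$ are compact.
\end{enumerate}
\end{lemma}

\begin{proof}
The $j$-th entry of $T\widehat\phi-\widehat\psi T$ has norm at most $2^{1-j}\|T\|$. So in (i) and (ii) the condition on the column is equivalent to the condition for every $\xi_j$. By density it then holds for $X\in\Irr(\cC)$. For general $X$, each element of $\alpha(X)$ is a finite sum of elements $\alpha(f)\eta$ with $f\colon Y\to X$ and $Y\in\Irr(\cC)$, and $\phi_X(\alpha(f)\eta)=(1\otimes\beta(f))\phi_Y(\eta)$ by naturality. This proves (i) and (ii). For (iii), factor $\xi_j=a\eta b$ with $a,b\in A$. Then $\phi_{X_j}(\xi_j)=\phi(a)\phi_{X_j}(\eta)\phi(b)$, and both $T\phi(a)\otimes1_{\beta(X_j)}$ and $\phi(b)T$ are compact.
\end{proof}

\begin{notation}
From now on we write $\phi$ for $\widehat\phi$. By Lemma \ref{lem:single}, the definitions that we state in terms of this operator agree with those of \cite{AKK,GKN}, which quantify over $X$ and $\xi$.
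\end{notation}

Commutators $[T,\phi]=T\phi-\phi T$ obey the Leibniz rule. By polynomial approximation, if $e$ is a positive contraction and $\|[e,\phi]\|$ is small, then $\|[e^{1/2},\phi]\|$ is small, uniformly in $e$ and $\phi$.

\subsection{Approximate units}
The above also applies to $B[0,1]=B\otimes C[0,1]$ with the action $\beta\otimes\id$. A representation $\Phi$ over $B[0,1]$ has fibres $\Phi_s$ for $s\in[0,1]$, which are representations over $B$. Recall that the compact operators $C([0,1],E)\to C([0,1],E')$ are the norm-continuous maps $[0,1]\to\cK(E,E')$. The next lemma is the usual convexity argument of \cite{Ar,AP}.

\begin{lemma}\label{lem:qc}
For a representation $\Phi$ over $B[0,1]$ on $C([0,1],H)$, there is an increasing approximate unit $(e_n)_{n\geq1}$ of $\cK(H)$ with $\sup_s\|[e_n,\Phi_s]\|\to0$.
\end{lemma}

\begin{proof}
Let $(h_n)$ be an increasing approximate unit of $\cK(H)$, and let $L=C([0,1],\cK(H\oplus(H\otimes M)))$. View $\Phi$ as an off-diagonal multiplier of $L$. The commutators $[h_n,\Phi]$ lie in $L$ by Lemma \ref{lem:single}\ref{it:cpt}. They tend to $0$ strictly, because $h_n\oplus(h_n\otimes1)\to1$ strictly. Bounded functionals on $L$ are strictly continuous on bounded sets, so they tend to $0$ weakly. By the Hahn--Banach theorem, every tail of $(h_n)$ has convex combinations $e$ with $\|[e,\Phi]\|$ arbitrarily small. Choose such combinations from successive disjoint blocks of the sequence.
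\end{proof}

\section{Cuntz pairs and \texorpdfstring{$\KK^\cC$}{KKC}}

A \emph{Kasparov module} is a representation $\pi=\pi_+\oplus\pi_-$ on $E_+\oplus E_-$ with an odd operator $F$ such that $[F,\pi]$, $(F-F^*)\pi(a)$ and $(F^2-1)\pi(a)$ are compact for all $a\in A$. Two of them are \emph{homotopic} if they are isomorphic to the fibres at $0$ and $1$ of a Kasparov module over $B[0,1]$. This is an equivalence relation, and the classes form the group $\KK^\cC(A,B)$ under direct sum (\cite[Section 3]{AKK}). We need nothing about $\KK^\cC$ beyond this definition.

\begin{defn}
A \emph{Cuntz pair} consists of representations $\phi,\psi$ on the same module with $\phi\equiv\psi$. Its class $[\phi,\psi]\in\KK^\cC(A,B)$ is that of $\phi\oplus\psi$ with $F=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. A \emph{homotopy of Cuntz pairs} is a Cuntz pair over $B[0,1]$ on $C([0,1],H)$.
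\end{defn}

The constant pair $(\theta,\theta)$ on $C_0([0,1),E_\theta)$ shows that $[\theta,\theta]=0$. Hence
\begin{equation}\label{eq:add}
[\phi\oplus\theta,\psi\oplus\theta]=[\phi,\psi].
\end{equation}
The two lemmas of this section are standard manipulations of cycles (cf.\ \cite[Section 17]{Bl}).

\begin{lemma}\label{lem:homotopy}
If $[\phi,\psi]=0$, then there is a homotopy of Cuntz pairs $(\Phi,\Psi)$ such that $\Phi_1=\Psi_1=0$ and a single unitary conjugates $(\Phi_0,\Psi_0)$ to $(\phi\oplus0,\psi\oplus0)$.
\end{lemma}

\begin{proof}
Let $(\pi_+\oplus\pi_-,F)$ be a homotopy from the Kasparov module of $(\phi,\psi)$ to the zero module, and let $T\colon E_+\to E_-$ be the corner of $F$. Put
\[
D_+=\frac{1-T^*T}{1+T^*T},\qquad D_-=\frac{1-TT^*}{1+TT^*},\qquad G=T(1+D_+)=(1+D_-)T.
\]
Then $G^*G+D_+^2=1$, $GG^*+D_-^2=1$ and $GD_+=D_-G$, so
\[
U=\begin{pmatrix}G&-D_-\\ D_+&G^*\end{pmatrix}\colon E_+\oplus E_-\to E_-\oplus E_+
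\]
is unitary. As $(1-F^*F)\pi(a)$ and $(1-FF^*)\pi(a)$ are compact, so are the operators $D_\pm\pi_\pm(a)$ and their adjoints. Lemma \ref{lem:single}\ref{it:cpt} gives $D_\pm\pi_\pm\equiv0\equiv\pi_\pm D_\pm$. Thus $G\pi_+\equiv T\pi_+\equiv\pi_-T\equiv\pi_-G$, and so $U(\pi_+\oplus0)\equiv(\pi_-\oplus0)U$.

It follows that $(\pi_+\oplus0,\,U^*(\pi_-\oplus0)U)$ is a Cuntz pair over $B[0,1]$. Its fibre at $1$ is zero. At $0$ we have $T=1$ and $U=1$, so the fibre is $(\phi\oplus0,\psi\oplus0)$. Now add the zero representation on $C([0,1],H)$ and apply the stabilisation theorem over $B[0,1]$.
\end{proof}

\begin{lemma}\label{lem:converse}
Let $(\phi,\psi)$ be a Cuntz pair and $(u_t)$ a path of unitaries with $u_0\equiv1$, $[u_t,\phi]\equiv0$ and $u_t\phi u_t^*\approx\psi$. Then $[\phi,\psi]=0$.
\end{lemma}

\begin{proof}
Put $\chi_t=u_t\phi u_t^*$ and $\chi_\infty=\psi$. These representations vary norm-continuously over $[0,\infty]\cong[0,1]$, so they are the fibres of a representation over $B[0,1]$; the axioms are checked fibrewise. Since $\chi_t\equiv\phi$ for all $t$, we get $[\phi,\psi]=[\phi,\chi_0]$. The Kasparov module of $(\phi,\chi_0)$ is isomorphic to $\phi\oplus\phi$ with $F=\left(\begin{smallmatrix}0&u_0\\u_0^*&0\end{smallmatrix}\right)$. As $u_0\equiv1$, the line segment from $u_0$ to $1$ gives a homotopy to the module of $(\phi,\phi)$.
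\end{proof}

\section{From homotopy to asymptotic unitary equivalence}\label{sec:core}

This section contains the main argument.

\begin{defn}
Representations $\phi,\psi$ on the same module are \emph{properly asymptotically unitarily equivalent} if $u_t\phi u_t^*\approx\psi$ for a path of unitaries $u_t\equiv1$. They are \emph{strongly} so if one can take $u_0=1$. A relation holds \emph{stably} for $\phi$ and $\psi$ if it holds for $\phi\oplus\theta$ and $\psi\oplus\theta$ for some representation $\theta$ on $H$.
\end{defn}

\begin{notation}
Let $Q=\bQ\cap(0,1)$, $Q_0=\{0\}\cup Q$ and $Q_1=Q\cup\{1\}$. If $I$ is one of these sets and $(f_s)_{s\in[0,1]}$ is a bounded family in $\cL(E,E')$, we write $f_I=\bigoplus_{s\in I}f_s$. Operators on $E$ act diagonally on $\ell^2(I,E)$, and operators between the spaces $\ell^2(I)$ act as scalar matrices. These two kinds of operators commute.
\end{notation}

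\begin{lemma}\label{lem:shift}
There is a path of unitaries $S_r\colon\ell^2(Q_0)\to\ell^2(Q_1)$ such that
\begin{enumerate}[label=\textit{(\roman*)},leftmargin=*]
\item\label{it:fin} each $S_r$ fixes all but finitely many of the basis vectors $\delta_s$, $s\in Q$;
\item\label{it:comm} $\lim_{r\to\infty}\|S_rf_{Q_0}-f_{Q_1}S_r\|=0$ for all Hilbert modules $E,E'$ and all norm-continuous $f\colon[0,1]\to\cL(E,E')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Enumerate $Q=\{q_1,q_2,\dots\}$. For $n\geq0$, let $P_n=\{0,1,q_1,\dots,q_n\}$, a partition of $[0,1]$ whose mesh $\mu_n$ tends to $0$. Let $S_n$ be induced by the bijection $Q_0\to Q_1$ that sends each point of $P_n\setminus\{1\}$ to the next larger point of $P_n$ and fixes all other points.

Let $p$ be the point preceding $q=q_{n+1}$ in $P_{n+1}$. Then $S_{n+1}=S_nv_1$, where $v_1$ exchanges $\delta_p$ and $\delta_q$. Join $v_0=1$ to $v_1$ by a path of unitaries that fix all other basis vectors, and put $S_{n+r}=S_nv_r$ for $r\in[0,1]$. Then \ref{it:fin} holds.

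For \ref{it:comm}, let $\omega_n=\sup\{\|f_s-f_{s'}\|:|s-s'|\leq\mu_n\}$. We have $\|S_nf_{Q_0}-f_{Q_1}S_n\|\leq\omega_n$ and $\|[v_r,f_{Q_0}]\|\leq2\|f_p-f_q\|\leq2\omega_n$. So the norm in \ref{it:comm} is at most $3\omega_n$ on $[n,n+1]$, and $\omega_n\to0$.
\end{proof}

\begin{theorem}\label{thm:core}
Let $(\Phi,\Psi)$ be a homotopy of Cuntz pairs and $\theta=\Phi_Q\oplus\Psi_Q$. Then $\Phi_0\oplus\theta\oplus\Psi_1$ and $\Psi_0\oplus\theta\oplus\Phi_1$ are strongly asymptotically unitarily equivalent.
\end{theorem}

\begin{proof}
Take $(e_n)$ from Lemma \ref{lem:qc}, put $e_0=0$, and interpolate linearly to get a path $(e_t)$. Let $c_t=(1-e_t^2)^{1/2}$. The differences $d_s=\Psi_s-\Phi_s$ form a norm-compact set of compact operators, so $e_td_s\approx d_s\approx d_se_t$ uniformly in $s$. Hence $e_t$, and then also $c_t$, asymptotically commutes with both $\Phi_s$ and $\Psi_s$, and $\|d_sc_t\|^2=\|d_s(1-e_t^2)d_s^*\|\to0$, all uniformly in $s$. For $I\in\{Q,Q_0,Q_1\}$ this gives
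\begin{align}
e_t\Phi_I&\approx\Phi_Ie_t,& e_t\Psi_I&\approx\Psi_Ie_t,\label{eq:e}\\
c_t\Phi_I&\approx\Psi_Ic_t,& c_t\Psi_I&\approx\Phi_Ic_t.\label{eq:c}
\end{align}

The operators $\Phi e_n$ and $\Psi e_n$ are compact over $B[0,1]$, so they are norm-continuous functions of $s$. By Lemma \ref{lem:shift}, there are $r_0\leq r_1\leq\cdots$ such that
\[
\|S_rf_{Q_0}-f_{Q_1}S_r\|\leq2^{-n}\quad\text{for }r\geq r_n,\ f\in\{\Phi e_n,\Phi e_{n+1},\Psi e_n,\Psi e_{n+1}\}.
\]
By convexity, the same bound holds for $f=\Phi e_t$ and $f=\Psi e_t$ when $t\in[n,n+1]$. Interpolate $(r_n)$ linearly and put $T_t=S_{r_t}$. Together with \eqref{eq:e}, we obtain
\begin{equation}\label{eq:T}
\begin{aligned}
e_tT_t\Phi_{Q_0}&\approx T_t\Phi_{Q_0}e_t\approx\Phi_{Q_1}e_tT_t,\\
e_tT_t^*\Psi_{Q_1}&\approx T_t^*\Psi_{Q_1}e_t\approx\Psi_{Q_0}e_tT_t^*.
\end{aligned}
\end{equation}

Consider the paths of unitaries
\[
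R_t=\begin{pmatrix}c_t&-e_tT_t^*\\ e_tT_t&c_t\end{pmatrix},\qquad
R_t'=1\oplus\begin{pmatrix}c_t&-e_t\\ e_t&c_t\end{pmatrix}\oplus1,
\]
written with respect to the first and the second of the decompositions
\[
\ell^2(Q_0,H)\oplus\ell^2(Q_1,H)=H\oplus\bigl(\ell^2(Q,H)\oplus\ell^2(Q,H)\bigr)\oplus H.
\]
Comparing entries, with \eqref{eq:c} on the diagonal and \eqref{eq:T} or \eqref{eq:e} off the diagonal, we see that
\begin{align*}
R_t(\Phi_0\oplus\Phi_Q\oplus\Psi_Q\oplus\Psi_1)&\approx(\Psi_0\oplus\Psi_Q\oplus\Phi_Q\oplus\Phi_1)R_t,\\
R_t'(\Psi_0\oplus\Phi_Q\oplus\Psi_Q\oplus\Phi_1)&\approx(\Psi_0\oplus\Psi_Q\oplus\Phi_Q\oplus\Phi_1)R_t'.
\end{align*}
So $u_t=(R_t')^*R_t$ satisfies $u_t(\Phi_0\oplus\theta\oplus\Psi_1)u_t^*\approx\Psi_0\oplus\theta\oplus\Phi_1$. We have $u_0=1$ because $e_0=0$. Finally, by Lemma \ref{lem:shift}\ref{it:fin}, the matrix of $R_t-R_t'$ over $\cL(H)$ has finitely many non-zero entries. Each is a scalar multiple of $e_t$ or of $1-c_t$, and hence compact. Thus $u_t\equiv1$.
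\end{proof}

\section{Recovering stable operator homotopy}

For a representation $\phi$, let $\fD_\phi=\{x\in\cL(E_\phi):[x,\phi]\equiv0\}$. The unitaries in $\fD_\phi$ form a group, since $[u^*,\phi]=-u^*[u,\phi]u^*$.

\begin{defn}
Representations $\phi,\psi$ on the same module are \emph{operator homotopic} if there is a path of unitaries $(U_s)_{s\in[0,1]}$ in $\fD_\phi$ with $U_0=1$ and $U_1\phi U_1^*=\psi$.
\end{defn}

\begin{prop}\label{prop:oh}
If the members of a Cuntz pair $(\phi,\psi)$ on $H$ are stably strongly asymptotically unitarily equivalent, then they are stably operator homotopic.
\end{prop}

\begin{proof}
Let $(u_t)$ implement a strong equivalence from $\phi'=\phi\oplus\theta$ to $\psi'=\psi\oplus\theta$. Slowing the path down, we may assume that it is uniformly continuous. Adding $\phi^\infty\oplus\psi^\infty$ to $\theta$, we may assume that $\psi'=w\phi'w^*$ for a unitary $w$. Put $z_t=u_t^*w$, so that $z_0=w$. The commutators $[z_t,\phi']=(u_t^*\psi'-\phi'u_t^*)w$ are compact and tend to $0$.

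Let $\Pi=\bigoplus_{n\in\bZ}\phi'$. For $s\in[0,1]$, let $Z_s$ be the diagonal unitary with $n$-th entry $z_{n+s}$ for $n\geq0$ and $1$ for $n<0$. By the previous paragraph, $(Z_s)$ is a norm-continuous path in $\fD_\Pi$. Choose a path of unitaries $(\sigma_s)$ on $\ell^2(\bZ)$ from $\sigma_0=1$ to the shift $\sigma_1\colon\delta_n\mapsto\delta_{n+1}$. These commute with $\Pi$, so
\[
U_s=Z_0\sigma_sZ_s^*\sigma_s^*
\]
is a path of unitaries in $\fD_\Pi$ with $U_0=1$. The unitary $U_1$ is diagonal, with entry $w$ at $n=0$ and $1$ elsewhere. It therefore conjugates $\Pi=\phi\oplus\kappa$ to $\psi\oplus\kappa$, where $\kappa=\theta\oplus\bigoplus_{n\neq0}\phi'$.
\end{proof}

\section{Absorbing representations}\label{sec:abs}

Call a bounded path $(V_t)$ in $\cL(E_\phi,E_\psi)$ an \emph{asymptotic intertwiner} from $\phi$ to $\psi$ if $V_t\phi-\psi V_t$ and $V_t^*\psi-\phi V_t^*$ are compact for all $t$ and tend to $0$. Sums, composites and adjoints of asymptotic intertwiners are again asymptotic intertwiners.

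\begin{defn}
We write $\phi\sim_\cC\psi$ if there is an asymptotic intertwiner from $\phi$ to $\psi$ consisting of unitaries. A representation $\theta$ on $H$ is \emph{absorbing} if $\theta\oplus\kappa\sim_\cC\theta$ for every representation $\kappa$ on $H$.
\end{defn}

\begin{lemma}\label{lem:hotel}
If there is an asymptotic intertwiner $(V_t)$ from $\kappa^\infty$ to $\theta$ consisting of isometries, then $\theta\oplus\kappa\sim_\cC\theta$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the unilateral shift on $\ell^2(\bN,E_\kappa)$ and $\iota$ the inclusion of the first summand. Put
\begin{equation}\label{eq:W}
Y_t=1+V_t(\sigma-1)V_t^*,\qquad W_t=(Y_t,\ V_t\iota)\colon E_\theta\oplus E_\kappa\to E_\theta.
\end{equation}
The isometries $Y_t$ and $V_t\iota$ have complementary ranges, so $W_t$ is unitary. Since $\sigma$, $\iota$ and their adjoints intertwine exactly, $(W_t)$ is an asymptotic intertwiner.
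\end{proof}

\begin{theorem}\label{thm:abs}
If $B$ is separable, then there is an absorbing representation.
\end{theorem}

\begin{proof}
Let $h\in\cK(H)$ be strictly positive. As $\rho$ ranges over the representations on $H$, the pairs $(h\rho,\rho h)$ range over a subset of the separable space $\cK(H,H\otimes M)^2$. Choose a sequence of representations $\theta_n$, each repeated infinitely often, whose pairs are dense in this subset. Representations are contractions, and $h\cK(H)$ and $\cK(H)h$ are dense in $\cK(H)$. So for each $\rho$, each $f\in\cK(H)$ and each $\varepsilon>0$, there are infinitely many $n$ with
\begin{equation}\label{eq:dense}
\|f(\rho-\theta_n)\|+\|(\rho-\theta_n)f\|\leq\varepsilon.
\end{equation}
We show that $\theta=\bigoplus_n\theta_n$ is absorbing. Write $\iota_n$ for the inclusion of its $n$-th summand.

Given $\kappa$, regard $\rho=\kappa^\infty$ as a representation on $H$. Apply Lemma \ref{lem:qc} to the constant family $\rho$. For each $m\geq0$, pass to a sparse subsequence of the approximate unit, preceded by $0$, and take square roots of consecutive differences. This gives positive elements $f_{m,k}\in\cK(H)$, $k\geq1$, with
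\[
\sum_kf_{m,k}^2=1\ \text{strictly},\qquad\|[f_{m,k},\rho]\|\leq2^{-m-k}.
\]
Choose pairwise distinct indices $n(m,k)$ satisfying \eqref{eq:dense} for $f=f_{m,k}$ and $\varepsilon=2^{-m-k}$. The columns $V_m=\sum_k\iota_{n(m,k)}f_{m,k}$ are adjointable isometries $H\to E_\theta$ with mutually orthogonal ranges, and
\begin{align*}
V_m\rho-\theta V_m&=\sum_k\iota_{n(m,k)}\bigl(f_{m,k}\rho-\theta_{n(m,k)}f_{m,k}\bigr),\\
V_m^*\theta-\rho V_m^*&=\sum_k\bigl(f_{m,k}\theta_{n(m,k)}-\rho f_{m,k}\bigr)\iota_{n(m,k)}^*.
\end{align*}
In each sum the $k$-th term is compact and has norm at most $2^{1-m-k}$. So both sums are compact and have norm at most $2^{1-m}$. Hence the isometries $V_{m+s}=\sqrt{1-s}\,V_m+\sqrt{s}\,V_{m+1}$, $s\in[0,1]$, form an asymptotic intertwiner from $\kappa^\infty$ to $\theta$, and Lemma \ref{lem:hotel} applies.
\end{proof}

\section{The stable uniqueness theorem}

It remains to assemble the pieces.

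\begin{theorem}[{\cite[Theorem 6.2]{GKN}}]\label{thm:main}
Suppose that $\Irr(\cC)$ is countable, $A$ is separable and $B$ is $\sigma$-unital. For a Cuntz pair $(\phi,\psi)$ of $\cC$-cocycle representations from $A$ to $B\otimes\bK$, the following are equivalent:
\begin{enumerate}[label=\textit{(\roman*)},leftmargin=*]
\item\label{m1} $[\phi,\psi]=0$ in $\KK^\cC(A,B)$;
\item\label{m2} $\phi$ and $\psi$ are stably operator homotopic;
\item\label{m3} $\phi$ and $\psi$ are stably strongly asymptotically unitarily equivalent;
\item\label{m4} $\phi$ and $\psi$ are stably properly asymptotically unitarily equivalent.
\end{enumerate}
For separable $B$, one may add:
\begin{enumerate}[label=\textit{(\roman*)},leftmargin=*,resume]
\item\label{m5} for every absorbing $\theta$, the representations $\phi\oplus\theta$ and $\psi\oplus\theta$ are strongly asymptotically unitarily equivalent.
\end{enumerate}
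\end{theorem}

\begin{proof}
For \ref{m1}$\Rightarrow$\ref{m3}, apply Theorem \ref{thm:core} to the homotopy from Lemma \ref{lem:homotopy}. The common summand is $0\oplus\Phi_Q\oplus\Psi_Q\oplus0$. The implication \ref{m3}$\Rightarrow$\ref{m4} is trivial, and \ref{m3}$\Rightarrow$\ref{m2} is Proposition \ref{prop:oh}. Each of \ref{m2} and \ref{m4} implies \ref{m1} by Lemma \ref{lem:converse} and \eqref{eq:add}; in the case of \ref{m2}, extend the path constantly beyond $1$.

For \ref{m3}$\Rightarrow$\ref{m5}, let $(u_t)$ implement a strong equivalence from $\phi\oplus\kappa$ to $\psi\oplus\kappa$, and let $(w_t)$ implement $\kappa\oplus\theta\sim_\cC\theta$. The unitaries $v_t=(1\oplus w_t)(u_t\oplus1)(1\oplus w_t)^*$ satisfy $v_0=1$, $v_t\equiv1$ and $v_t(\phi\oplus\theta)v_t^*\approx\psi\oplus\theta$. Finally, \ref{m5}$\Rightarrow$\ref{m3} for separable $B$ by Theorem \ref{thm:abs}.
\end{proof}

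Formula \eqref{eq:W} also allows one to remove the stabilisation. For trivial $\cC$, this recovers \cite[Theorem A]{Sz}, which is proved there through the $\mathrm{K}_1$-injectivity of $\fD_\phi$.

\begin{cor}\label{cor:unstable}
If $[\phi,\psi]=0$ and $\phi$ is absorbing, then $\phi$ and $\psi$ are strongly asymptotically unitarily equivalent.
\end{cor}

\begin{proof}
Let $(u_t)$ implement a strong equivalence from $\phi\oplus\kappa$ to $\psi\oplus\kappa$. As $\phi$ is absorbing, there is an asymptotic intertwiner $(V_t')$ from $(\kappa^\infty)^\infty$ to $\phi$ consisting of isometries. Take a path of unit vectors $\zeta_r\in\ell^2(\bN)$ tending weakly to $0$. The isometries $J_r\eta=\zeta_r\otimes\eta$ and their adjoints intertwine $\kappa^\infty$ and $(\kappa^\infty)^\infty$ exactly. Moreover, $J_r^*x\to0$ uniformly for $x$ in any norm-compact set of compact operators.

Let $h\in\cK(H)$ be strictly positive. If the continuous function $r(t)$ grows fast enough, then the asymptotic intertwiner $V_t=V_t'J_{r(t)}$ satisfies $V_t^*h\to0$. Define $Y_t$ and $W_t$ by \eqref{eq:W}, with $\theta=\phi$. Then $Y_t\to1$ pointwise on $H$, so $Y_tdY_t^*\approx d$ for the compact operator $d=\psi-\phi$. Hence
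\[
W_t(\phi\oplus\kappa)W_t^*\approx\phi,\qquad W_t(\psi\oplus\kappa)W_t^*\approx\phi+Y_tdY_t^*\approx\psi,
\]
and $W_tu_tW_t^*$ is the required path.
\end{proof}

\end{document}
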